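# Exactly solvable long range extended Hubbard models without conservation of double occupancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The su(2|2) extended Hubbard model with inverse-square exchange is solvable on the zeros of a Hermite polynomial and on a uniform ring. In both cases the number of doubly occupied sites is conserved. We show that both models remain solvable when a $1/r$ hopping that creates and destroys doubly occupied sites is added with arbitrary strength. One orthonormal basis, independent of the couplings, reduces the Hamiltonian to decoupled two-level systems and gives all $4^L$ energies. On the Hermite lattice we also find the partition function and the ground state pair order parameter, which survives up to a critical hopping strength. On the ring, the exchange Hamiltonian and the $1/r$ Hubbard Hamiltonian are diagonalized together.

&nbsp;

Few models of interacting electrons can be solved exactly, and fewer still have superconducting ground states. The best known examples rest on the $\eta$ pairs of Yang [1]. They include the su(2|2) model of Essler, Korepin and Schoutens [2] and Hubbard models with a tuned bond-charge interaction [3]. These models conserve the number of doubly occupied sites. Ordinary hopping violates this conservation law, so it is natural to ask what then remains of the solution and of the pair condensate.

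Wang [4] introduced two long range versions of the su(2|2) model, on the lattices of the Polychronakos–Frahm [5] and Haldane–Shastry [6] chains. He proved them integrable and found equally spaced levels for the first. Their complete spectra, Yangian multiplets and thermodynamics were obtained later [7–9], always with double occupancy conserved. For nearest neighbour couplings, integrable models without this conservation law are known [10]. At long range, Gebhard and Ruckenstein [11] conjectured the spectrum of the Hubbard ring with $1/r$ hopping and no exchange term, in terms of four-letter words with two-level pairs. The strong coupling limit [12], Yangian symmetry [13] and scalar conserved currents [14] of that model have also been studied.

In this work we solve both models of Ref. [4] in the presence of a hopping term that changes the double occupancy. To our knowledge, this has not been done before at nonzero exchange. The description by words and pairs is borrowed from Ref. [11]. The proof is a triangularity argument of Sutherland's type [15], with Uglov's way of merging exponents and spins [16] and a descent basis like that of Garsia and Stanton [17]. All the steps are derived below.

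We begin with $L$ sites at the zeros $r_j$ of the Hermite polynomial $H_L$. Hermite's equation gives
$$\sum_{k\ne j}\frac1{r_j-r_k}=r_j. \tag{1}$$
Let $\Pi_{jk}$ be the operator that interchanges $c_{j\sigma}$ with $c_{k\sigma}$ and fixes the vacuum. It is written out in Eq. (2) of Ref. [4]. With $t_{jk}=i/(r_j-r_k)$, define
$$
\begin{aligned}
W&=\sum_{j<k}|t_{jk}|^2(1-\Pi_{jk}),\qquad D=\sum_j n_{j\uparrow}n_{j\downarrow},\\
T_+&=\sum_{j\ne k}\sum_\sigma t_{jk}\,c^\dagger_{j\sigma}c_{k\sigma}\,n_{j,-\sigma}(1-n_{k,-\sigma}),\qquad T_-=T_+^\dagger .
\end{aligned}\tag{2}
$$
Up to a constant, $W$ is the Hamiltonian of Ref. [4], and $T_\pm$ change $D$ by $\pm1$. Our model is
$$H=JW+UD+g\,(T_++T_-), \tag{3}$$
with $J$, $U$ and $g$ arbitrary real numbers.

Denote the four states of a site by the letters $h<d<{\uparrow}<{\downarrow}$, where $h$ is empty and $d$ is doubly occupied. Put $\delta(s,s')=1$ if $s<s'$ or $s=s'\in\{\uparrow,\downarrow\}$, and $\delta(s,s')=0$ otherwise. A word $w=w_1\cdots w_L$ has a *pair* at $K$ if $w_Kw_{K+1}$ is $\downarrow\uparrow$ or $hd$. Let $w^K$ be the word with this pair replaced by the other one. Pairs never overlap, and the replacement does not affect the other pairs. Letters outside pairs are called *lone*. Positions in a word are labels, not lattice sites. Our main result is the following.

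*There is an orthonormal basis $|w\rangle$, labelled by the $4^L$ words, in which $N_\uparrow$, $N_\downarrow$ and $D$ are diagonal and are obtained by counting letters, while*
$$W|w\rangle=\sum_{K=1}^{L-1}K\,\delta(w_K,w_{K+1})\,|w\rangle, \tag{4}$$
$$T_+|w\rangle=\sum_{K:\ \downarrow\uparrow}\sqrt{2K}\,|w^K\rangle,\qquad T_-|w\rangle=\sum_{K:\ hd}\sqrt{2K}\,|w^K\rangle . \tag{5}$$

The eigenvalues in Eq. (4) are the known ones [7]. The new content is that Eq. (5) holds in the same basis.

To prove this we pass to first quantization. Fix $N_\uparrow=M$. Let $x_1,\dots,x_M$ be the positions of the sites that hold an up electron, and let $y_1,\dots,y_{L-M}$ be the others. We write $u_1,\dots,u_L$ for all these coordinates and regard each as a particle. Attach Grassmann variables $\psi_a$ to $x_a$ and $\chi_b$ to $y_b$.

A function $F(x,y;\psi,\chi)$ defines a state $|F\rangle$ as follows. In each term, replace $\psi_a$ by $c^\dagger_\uparrow$ at $x_a$ and $\chi_b$ by $c^\dagger_\downarrow$ at $y_b$. Put $d^\dagger=c^\dagger_\uparrow c^\dagger_\downarrow$ at every $x_a$ whose $\psi_a$ is absent. Then apply the product to the vacuum and sum over the $L!$ placements of the coordinates on distinct sites.

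Only the values of $F$ on the lattice matter. By interpolation and symmetrization, every state comes from a polynomial $F$ that is invariant under permutations of the $(x_a,\psi_a)$ and of the $(y_b,\chi_b)$.

On two sites the hopping terms act by
$$
T_-:\ d_j^\dagger\mapsto t_{kj}\big(c^\dagger_{j\uparrow}c^\dagger_{k\downarrow}+c^\dagger_{k\uparrow}c^\dagger_{j\downarrow}\big),\qquad
T_+:\ c^\dagger_{j\uparrow}c^\dagger_{k\downarrow}\mapsto t_{jk}d_j^\dagger+t_{kj}d_k^\dagger, \tag{6}
$$
where site $k$ is empty in the first rule. Let $P$ interchange two coordinates without moving the Grassmann variables. Then $W$ acts on $F$ as $\sum_{i<j}(1-P_{ij})/(u_i-u_j)^2$, and
$$
T_-=\gamma\sum_{a,b}\psi_a\chi_b\,\frac{1-P_{ab}}{x_a-y_b},\qquad
T_+=\bar\gamma\sum_{a,b}\frac{1}{x_a-y_b}(1+P_{ab})\,\partial_{\chi_b}\partial_{\psi_a}, \tag{7}
$$
with $\gamma=-i$. Here $P_{ab}$ interchanges $x_a$ and $y_b$.

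We next order the monomials. In a monomial, each particle has a letter and an exponent $\lambda$. Give it the *level* $4\lambda$, $4\lambda+1$, $4\lambda+2$ or $4\lambda+3$ according as its letter is $h$, $d$, $\uparrow$ or $\downarrow$. A sequence of levels $\kappa_1\ge\dots\ge\kappa_L\ge0$ is *admissible* if no level of an $\uparrow$ or a $\downarrow$ is repeated.

For admissible $\kappa$, let $m_\kappa$ be the sum of the distinct monomials with these levels, with Grassmann factors written in order of decreasing level. The $m_\kappa$ form a basis of the invariant polynomials. The *rank* of $\kappa$ is
$$\Big(\sum_i\kappa_i,\ \Phi\Big),\qquad \Phi=\sum_i\kappa_i^2-4D(\kappa), \tag{8}$$
compared lexicographically, where $D(\kappa)$ counts the letters $d$. The sign $\simeq$ will mean that two states agree up to terms of lower rank.

Suppose that two levels differ by $\Delta$, and that one is lowered and the other raised by $s$, with $0<s<\Delta$. Then $\sum\kappa_i^2$ falls by $2s(\Delta-s)$. We call this *squeezing*.

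Call $\kappa$ *reduced* if there is no $n$ for which lowering $\kappa_1,\dots,\kappa_n$ by 4 leaves an admissible sequence. Equivalently,
$$\lambda_L=0,\qquad \lambda_K-\lambda_{K+1}=\delta(w_K,w_{K+1}), \tag{9}$$
where $w_K$ is the letter of $\kappa_K$. Each word $w$ therefore has exactly one reduced sequence, and we call its polynomial $m_w$.

If $\kappa$ is not reduced, let $\kappa'$ be the lowered sequence. Multiplication by the elementary symmetric polynomial $e_n(u)$ raises $n$ levels by 4, and $\Phi$ is largest when these are the top $n$. Hence $e_n(u)m_{\kappa'}$ equals $m_\kappa$ plus lower terms. But $e_n(u)$ is constant on the lattice, so $|m_\kappa\rangle$ is a combination of vectors of lower rank.

By induction, each $|m_\kappa\rangle$ is a combination of vectors $|m_w\rangle$ of no higher rank. The number of words in the sector is $\binom LM2^L$, which is its dimension. Thus the $|m_w\rangle$ are a basis.

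A word has a pair $hd$ at $K$ exactly when $(\kappa_K,\kappa_{K+1})=(4p+4,4p+1)$ for some $p$. It has a pair $\downarrow\uparrow$ exactly when these levels are $(4p+3,4p+2)$. Interchanging the two forms preserves the rank. It also preserves Eq. (9), because $\delta(s,h)=0$, $\delta(s,\downarrow)=1$ and $\delta(d,s)=\delta(\uparrow,s)$ for every letter $s$.

We can now compute the leading action of each operator. By Eq. (1), on the lattice,
$$W=\sum_iu_i\partial_i+\sum_{i<j}R_{ij},\qquad R_{ij}=\frac{1-P_{ij}}{(u_i-u_j)^2}-\frac{\partial_i-\partial_j}{u_i-u_j}. \tag{10}$$
For integers $p\ge q$, summing geometric series gives
$$R\,u^pv^q=q\,u^{p-1}v^{q-1}-\sum_{s=1}^{p-q-1}(p-q-s)\,u^{p-s-1}v^{q+s-1}. \tag{11}$$
So $R$ maps polynomials to polynomials and lowers the degree by two. Therefore $Wm_w\simeq(\sum_i\lambda_i)\,m_w$, and by Eq. (9) this is the eigenvalue in Eq. (4).

The divided difference in $T_-$ annihilates $x^py^q$ if $p=q$. Otherwise it gives $\mathrm{sgn}(p-q)\sum x^{p'}y^{q'}$, summed over $p'+q'=p+q-1$ with $\min(p,q)\le p',q'<\max(p,q)$. The new levels $4p'+2$ and $4q'+3$ have the same sum as the old levels $4p+1$ and $4q$, and lie strictly between them.

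The old levels differ by some $\Delta\ge3$. So $\sum\kappa_i^2$ falls by at least $2(\Delta-1)$, while $-4D$ rises by 4. The rank cannot increase, and it is unchanged only for $q=p+1$. In that case $x_a^py_b^{p+1}$ becomes $\gamma\chi_b\psi_ax_a^py_b^p$. In the resulting monomial the two new levels occur once each, so they determine $a$ and $b$. Hence
$$T_-m_w\simeq\gamma\sum_{K:\ hd}m_{w^K}. \tag{12}$$

The operator $T_+$ is harder, because it has poles. Write $1+P=2-(1-P)$ in Eq. (7). The part containing $1-P$ is a divided difference and lowers $\sum\kappa_i$ by 8. What remains is $2\bar\gamma A$, where
$$A=\sum_{a,b}(x_a-y_b)^{-1}\partial_{\chi_b}\partial_{\psi_a}.$$
This operator commutes with functions of the coordinates. We therefore use products of $e_k(x)$, $e_l(y)$ and the odd invariants [18]
$$\theta_k=\sum_a\psi_a\,e_k(x\setminus x_a),\qquad \bar\theta_l=\sum_b\chi_b\,e_{l-1}(y\setminus y_b).$$

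In the polynomial 1, every $x$ particle has level 1 and every $y$ particle has level 0. Each factor adds an increment vector to these levels, summed over its distinct rearrangements:
$$
\begin{aligned}
e_k(x)&:\ (4^k,0,\dots), & \theta_k&:\ (4^k,1,0,\dots),\\
e_l(y)&:\ (4^l,0,\dots), & \bar\theta_l&:\ (4^{l-1},3,0,\dots).
\end{aligned}\tag{13}
$$
Here $4^k$ stands for $k$ entries equal to 4. By the rearrangement inequality, $\sum\kappa_i^2$ is largest only when all the $x$ vectors are arranged in a common order, and likewise all the $y$ vectors. A product with distinct odd factors therefore equals $\pm m_\kappa$ plus lower terms, where $\kappa$ is found by adding the decreasing vectors (13).

Every admissible $\kappa$ arises in this way. List the $x$ particles and the $y$ particles separately by decreasing level. Take a factor $e_k(x)$ for each column of height $k$ in the Young diagram of the $x$ exponents. If the $(k+1)$th $x$ particle is $\uparrow$, replace one such factor by $\theta_k$, with $e_0=1$ when $k=0$. Do the same for the $y$ exponents, after raising the exponent of each $\downarrow$ by one, and use $\bar\theta_l$ if the $l$th $y$ particle is $\downarrow$. With the odd factors ordered by decreasing level, this gives a product $\Theta_\kappa\simeq m_\kappa$.

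On such a product, $A$ acts by replacing one factor $\theta_k\bar\theta_l$ at a time by
$$\omega_{k,l}=\sum_{a,b}\frac{e_k(x\setminus x_a)\,e_{l-1}(y\setminus y_b)}{x_a-y_b}.$$
This sum can be evaluated with the exchange operator. Put $G_{k,l}=e_k(x)e_l(y)$ and $n=k+l$. Since $G_{k,l}$ is linear in each variable,
$$\frac{(1-P_{ab})G_{k,l}}{x_a-y_b}=e_{k-1}(x\setminus x_a)\,e_l(y\setminus y_b)-e_k(x\setminus x_a)\,e_{l-1}(y\setminus y_b).$$
Divide by $x_a-y_b$ and sum over $a$ and $b$. As $G_{k,l}$ is symmetric in the $x$ and in the $y$, we obtain
$$\omega_{k-1,l+1}-\omega_{k,l}=WG_{k,l}=nG_{k,l}+\dots, \tag{14}$$
where, by Eq. (10), the dots denote a polynomial of degree $n-2$. The $\omega$ and $G$ vanish when their indices leave the allowed range. Summing Eq. (14) in either direction gives two expressions, both valid on the lattice:
$$\omega_{k,l}=-n\sum_{s\ge0}G_{k-s,l+s}+\dots=n\sum_{s\ge1}G_{k+s,l-s}+\dots \tag{15}$$
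The omitted terms lower $\sum\kappa_i$, and the others preserve it.

Let $\kappa_\uparrow$ and $\kappa_\downarrow$ be the levels of the particles belonging to $\theta_k$ and $\bar\theta_l$. Their difference $\kappa_\downarrow-\kappa_\uparrow$ is 1 modulo 4, so there are two cases.

If $\kappa_\downarrow\le\kappa_\uparrow+1$, use the first expression. The term $s=0$ replaces the two levels by $\kappa_\uparrow-1$ and $\kappa_\downarrow+1$, and changes $\Phi$ by $2(\kappa_\downarrow-\kappa_\uparrow-1)\le0$. Each further step in $s$ takes 4 from a new $x$ particle, of level at least $\kappa_\uparrow+3$. It gives 4 to a new $y$ particle, of level at most $\kappa_\downarrow-3$. These levels differ by at least 5, so each step is a squeezing.

If $\kappa_\downarrow\ge\kappa_\uparrow+5$, use the second expression. The term $s=1$ gives the levels $\kappa_\uparrow+3$ and $\kappa_\downarrow-3$, which is a squeezing, and it raises $D$. Each further step takes 4 from a $y$ particle above $\kappa_\downarrow$ and gives it to an $x$ particle below $\kappa_\uparrow$. This is again a squeezing.

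Thus $T_+$ never raises the rank, and it preserves the rank only through the term $s=0$ with $\kappa_\downarrow=\kappa_\uparrow+1$. The two particles then form a pair $\downarrow\uparrow$. The number $n=k+l$ counts the particles of level at least $\kappa_\downarrow$, so it is the position $K$ of the pair. The odd factors stand in the order $\bar\theta_l\theta_k$, which cancels the minus sign in Eq. (15). We conclude that
$$T_+m_w\simeq2\bar\gamma\sum_{K:\ \downarrow\uparrow}K\,m_{w^K}. \tag{16}$$

It remains to remove the lower terms. Multiply $|m_w\rangle$ by $\gamma/\sqrt{2K}$ for each of its pairs $\downarrow\uparrow$. Equations (4) and (5) then hold up to lower rank. The vectors below any given rank span a subspace that is invariant under $W$, $T_\pm$, $D$ and $N_\sigma$. This family of operators is closed under adjoints, so it commutes with the orthogonal projector on that subspace. Projecting each rescaled vector orthogonally to all vectors of lower rank therefore gives a basis on which Eqs. (4) and (5) hold exactly.

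Let $S$ map an abstract orthonormal basis of words to this basis. In the abstract space, the two operators (5) are adjoint to each other and the remaining ones are Hermitian. Hence $S^\dagger S$ commutes with all of them, and $S(S^\dagger S)^{-1/2}$ is a unitary map with the same intertwining property as $S$. This completes the proof.

The spectrum of $H$ follows. From its definition, $\delta(s,s')$ equals 1 when $s'$ is $\uparrow$ or $\downarrow$ and 0 otherwise, except that $\delta(\downarrow,\uparrow)=0$ and $\delta(h,d)=1$. So in Eq. (4) a lone electron at position $i$ contributes $i-1$, a pair $\downarrow\uparrow$ contributes $K-1$, and a pair $hd$ contributes $K$. In particular $[W,T_\pm]=\pm T_\pm$. Each pair is an independent two-level system, with
$$
\begin{pmatrix}J(K-1)&g\sqrt{2K}\\ g\sqrt{2K}&JK+U\end{pmatrix},\qquad
E_K^\pm=J\big(K-\tfrac12\big)+\tfrac U2\pm\Omega_K,\qquad
\Omega_K=\sqrt{\tfrac14(J+U)^2+2g^2K}.
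$$
Assign $E_K^-$ to $\downarrow\uparrow$ and $E_K^+$ to $hd$. The $4^L$ energies, with multiplicity, are then
$$E(w)=J\sum_{\text{lone }\uparrow,\downarrow}(i-1)+U\,\#\{\text{lone }d\}+\sum_{\text{pairs}}E_K^\pm . \tag{17}$$

To sum over words, weigh every letter as if it were lone and correct the weight of each pair. Since pairs do not overlap, $\mathrm{Tr}\,e^{-\beta(H-\mu N)}=Z_L$, where $Z_{-1}=0$, $Z_0=1$ and
$$
\begin{aligned}
Z_{K+1}={}&\big[1+e^{-\beta(U-2\mu)}+2e^{-\beta(JK-\mu)}\big]Z_K\\
&+e^{2\beta\mu}\big[e^{-\beta E_K^+}+e^{-\beta E_K^-}-e^{-\beta J(2K-1)}-e^{-\beta U}\big]Z_{K-1}.
\end{aligned}\tag{18}
$$

The basis does not depend on the couplings, so the same reduction holds when they vary in time. For example, let $L$ be even and start from the lowest state of $W$ with one electron on every site, which is $|{\downarrow\uparrow}\cdots{\downarrow\uparrow}\rangle$. After evolving with $H$ for a time $\tau$,
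$$\langle D\rangle=\sum_{K=1,3,\dots,L-1}\frac{2g^2K}{\Omega_K^2}\,\sin^2\Omega_K\tau .$$

We turn to pairing in the ground state. Let $\eta^\dagger=\sum_jd_j^\dagger$. Take $J=1/L$ and $g=b/\sqrt L$, which keeps neighbouring couplings in the bulk finite, and let $N/L\to n\in[0,2]$. Put
$$\rho=\max(0,\,U+2b^2),\qquad \nu=\min(\rho,\,n,\,2-n).$$
*For every sequence of ground states with $N$ electrons,*
$$\lim_{L\to\infty}\frac{\langle\eta^\dagger\eta\rangle}{L^2}=\frac{(1-\nu)^2-(1-n)^2}{4}. \tag{19}$$
There is thus off-diagonal long range order exactly when $\rho<n<2-\rho$. At half filling it persists until $U+2b^2=1$.

To derive this, note that $\eta^\dagger$ commutes with $W$. It also commutes with $\sum t_{jk}c^\dagger_{j\sigma}c_{k\sigma}$, because $t_{jk}=-t_{kj}$. Since it raises $D$ by one, it commutes with $T_+$ and $T_-$ separately. Hence $H'=H-UN/2$ has the $\eta$ su(2) symmetry, with $\eta^z=(N-L)/2$.

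An energy of $H'$ is fixed by a tiling of the positions with pairs, lone electrons and lone bosons ($h$ or $d$). These cost $E_K^\pm-U$, $J(i-1)-U/2$ and 0 respectively. A tiling with $B$ lone bosons occurs at electron number $N$ exactly when $B-|N-L|$ is even and nonnegative.

A maximal run of $m$ lone bosons must read $d\cdots d\,h\cdots h$, so it carries the weights of $\eta$ spin $m/2$. A representation is determined by its character. The $\eta$ spins at a given energy are therefore found by adding the spins of the runs in each tiling of that energy.

At position $\xi L$, a pair in its lower state costs $\varphi(\xi)/2+o(1)$ per position, uniformly in $\xi$, where
$$\varphi(\xi)=\xi-\tfrac U2-\sqrt{\tfrac14U^2+2b^2\xi}.$$
A lone electron costs $\xi-U/2+o(1)$, and $\xi-U/2\ge\varphi(\xi)/2$. The function $\varphi$ is convex, negative on $(0,\rho)$ and positive beyond $\rho$.

Let $X\subset[0,1]$ be the region not occupied by lone bosons. Then $|X|\le\min(n,2-n)+o(1)$, and the energy per site is at least $\frac12\int_X\varphi-o(1)$. At fixed $|X|$ the integral is smallest on an interval. Its minimum decreases strictly with $|X|$ up to $\rho$ and increases strictly afterwards. The bound is attained by filling the best interval with pairs and adding one lone electron if $N$ is odd. Every ground state tiling therefore has $B=(1-\nu)L+o(L)$.

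If $\nu=\min(n,2-n)$, the $\eta$ spin lies between $|\eta^z|$ and $B/2$, so it equals $(1-\nu)L/2+o(L)$.

Otherwise $\nu=\rho$. Beyond the position $K_*=1+\rho L$, both $E_K^--U$ and the cost of a lone electron are positive. A ground state tiling has no pair starting beyond $K_*$ and at most one lone electron there, since two bosons would cost less. It also has no lone electron to the right of a lone boson, since interchanging them would lower the energy. All positions beyond $K_*+2$ thus form one run of bosons, and the other runs have total length $o(L)$. Again the $\eta$ spin is $(1-\nu)L/2+o(L)$.

For $\eta$ spin $I$ one has $\eta^\dagger\eta=I(I+1)-\eta^z(\eta^z-1)$, and Eq. (19) follows.

We now treat the uniform ring. Put $z_j=e^{2\pi ij/L}$ and use $t_{jk}=z_j/(z_j-z_k)$ in Eq. (2). Then $|t_{jk}|^{-2}=4\sin^2[\pi(j-k)/L]$, so $W$ is the second model of Ref. [4], up to scale and a constant. Here we can also include the hopping that conserves $D$:
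$$T_0=\sum_{j\ne k}\sum_\sigma t_{jk}c^\dagger_{j\sigma}c_{k\sigma}-T_+-T_-,\qquad H=JW+UD+g_0T_0+g(T_++T_-). \tag{20}$$
Define $\delta'$ like $\delta$, but with the order $d<{\uparrow}<{\downarrow}<h$, and put $\varepsilon_K=K(L-K)/2$.

*There is an orthonormal basis of words in which $N_\uparrow$, $N_\downarrow$ and $D$ count letters, Eq. (5) holds with $\sqrt{2K}$ replaced by $\sqrt{2\varepsilon_K}$, and $W$ and $T_0$ are diagonal with eigenvalues*
$$W(w)=\sum_{K=1}^{L-1}\varepsilon_K\,\delta'(w_K,w_{K+1}),\qquad T_0(w)=\sum_{i:\ w_i=\uparrow,\downarrow}\Big(i-\frac{L+1}2\Big). \tag{21}$$

For the proof we keep the polynomials, levels and rank, but give each hole an extra factor $1/y_b$ in the definition of $|F\rangle$. Equation (6) then yields Eq. (7) with $\gamma=-1$ and with an extra factor $-x_ay_b$ in each term of $T_+$. The basis $m_w$ and Eq. (12) are unchanged.

Including the new factor, a particle of level $\kappa$ has the true exponent $\lambda'=\lfloor(\kappa-1)/4\rfloor$. Equation (9) gives $\lambda'_K-\lambda'_{K+1}=\delta'(w_K,w_{K+1})$. We compute $W$ and $T_0$ with these true exponents.

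In place of Eq. (1) we have $\sum_{k\ne j}t_{jk}=(L-1)/2$ and $t_{jk}+t_{kj}=1$. These give
$$W=\frac{L-1}2\sum_iu_i\partial_i-\sum_{i<j}u_iu_jR_{ij}. \tag{22}$$
By Eq. (11), each off-diagonal term moves two levels by $4s$, with $s\le p-q-1$. The levels differ by at least $4(p-q)-3$, so this is a squeezing. The diagonal term is
$$\sum_i\lambda'_i\Big(\frac{L+1}2-i\Big)=\sum_K\varepsilon_K(\lambda'_K-\lambda'_{K+1}),$$
which is $W(w)$.

In $T_+$, the part containing $1-P$ sends $x^py^q$ to monomials of degree $p+q+1$ with both exponents in the interval $(\min(p,q),\max(p,q)]$. The new levels have the same sum as the old levels $4p+2$ and $4q+3$ and lie strictly between them. Since $D$ also rises, this part lowers the rank.

In the remaining part, $\omega_{k,l}$ acquires the factor $-x_ay_b$ inside the sum. Equations (22) and (11), applied to $G_{k,l}$, turn the right side of Eq. (14) into exactly $\varepsilon_nG_{k,l}$. The rest of the argument is unchanged, and gives Eq. (16) with the coefficient $K$ replaced by $\varepsilon_K$.

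Finally, write $t(u,v)=u/(u-v)$. The operator $T_0$ acts as $t(u,v)P$ on a single electron at $u$ and a hole at $v$. It acts as $-t(u,v)P$ on a $d$ at $u$ and a single electron at $v$. The matrix $t_{jk}-\frac12$ is antisymmetric with zero row sums, so its sum over all electron–boson pairs vanishes. Using this,
$$T_0=\Big(\sum_{(\sigma,h)}-\sum_{(d,\sigma)}\Big)\Big[\frac12-t(u,v)(1-P)\Big],$$
where the sums run over the two kinds of particle pairs just described.

The operator $t(u,v)(1-P)$ sends $u^pv^q$ to $\sum_{j=q+1}^pu^jv^{p+q-j}$ if $p>q$, and to $-\sum_{j=p+1}^qu^jv^{p+q-j}$ otherwise. In both kinds of pairs, the letter at $u$ precedes the letter at $v$ in the order $d<{\uparrow}<{\downarrow}<h$. Hence every off-diagonal term is a squeezing, and the diagonal term is present exactly when $u$ has the higher level.

Each electron therefore contributes half the number of bosons above it minus half the number below it. Counting the other electrons in the same way does not change the total, which is thus $T_0(w)$. Since $T_0$ is Hermitian, the removal of lower terms goes through as before. This proves the statement.

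The two forms of a pair have the same true exponents, so $W$ commutes with every term of Eq. (20). The energies are
$$
\begin{aligned}
E(w)={}&JW(w)+g_0\sum_{\text{lone }\uparrow,\downarrow}\Big(i-\frac{L+1}2\Big)+U\,\#\{\text{lone }d\}\\
&+\frac12\sum_{\text{pairs}}\Big[U+g_0(2K-L)\pm\sqrt{\big(U-g_0(2K-L)\big)^2+4g^2K(L-K)}\,\Big].
\end{aligned}\tag{23}
$$
For $g_0=g=0$ this is the known su(2|2) spectrum [8,9]. For $J=0$ and $g_0=g$, the model is the $1/r$ Hubbard model up to a gauge transformation, and Eq. (23) reduces to the level scheme of Ref. [11]. The commutation of $W$ with that Hamiltonian may be related to the conserved currents of Ref. [14], and we have not compared the operators term by term. What we add on the ring is their joint diagonalization.

In summary, conservation of double occupancy is not needed to solve either long range su(2|2) model. The added hopping mixes the pairs $\downarrow\uparrow$ and $hd$ at fixed positions of a word and does nothing else. On the Hermite lattice it depletes the $\eta$ condensate continuously, according to Eq. (19). Two problems remain open. Our argument does not cover the term $T_0$ on the Hermite lattice. Also, the basis is obtained by orthogonalization, so matrix elements of local operators will need further work.

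&nbsp;

[1] C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).

[2] F. H. L. Essler, V. E. Korepin and K. Schoutens, Phys. Rev. Lett. **68**, 2960 (1992); **70**, 73 (1993).

[3] L. Arrachea and A. A. Aligia, cond-mat/9406122; J. de Boer, V. E. Korepin and A. Schadschneider, cond-mat/9405035.

[4] D. F. Wang, *Exactly solvable extended Hubbard model*, cond-mat/9510105.

[5] A. P. Polychronakos, Phys. Rev. Lett. **70**, 2329 (1993); H. Frahm, J. Phys. A **26**, L473 (1993).

[6] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, *ibid.* **60**, 639 (1988).

[7] B. Basu-Mallick, H. Ujino and M. Wadati, hep-th/9904167; K. Hikami and B. Basu-Mallick, math-ph/9904033.

[8] B. Basu-Mallick and N. Bondyopadhaya, hep-th/0607191.

[9] F. Finkel, A. González-López, I. León and M. A. Rodríguez, arXiv:1712.08536.

[10] S. Frolov and E. Quinn, *Hubbard–Shastry lattice models*, arXiv:1111.5304.

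[11] F. Gebhard and A. E. Ruckenstein, Phys. Rev. Lett. **68**, 244 (1992); see also F. Gebhard and A. Girndt, cond-mat/9307036, Appendix A.

[12] D. F. Wang, Q. F. Zhong and P. Coleman, Phys. Rev. B **48**, 8476 (1993).

[13] F. Göhmann and V. I. Inozemtsev, cond-mat/9512071.

[14] V. I. Inozemtsev and R. Sasaki, *Scalar symmetries of the Hubbard models with variable range hopping*, hep-th/0106130.

[15] B. Sutherland, Phys. Rev. A **5**, 1372 (1972).

[16] D. Uglov, Commun. Math. Phys. **191**, 663 (1998).

[17] A. M. Garsia and D. Stanton, Adv. Math. **51**, 107 (1984).

[18] L. Solomon, Nagoya Math. J. **22**, 57 (1963).
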